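\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}^{n-1}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\Pm{\mathcal{P}}
\def\Sy{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Non-ellipsoidal conductors obeying the charge--curvature law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an ellipsoid in $\R^n$, the equilibrium charge density is proportional to the power $1/(n+1)$ of the Gauss curvature. We prove that, in every sufficiently large dimension, this law also holds for convex bodies which are not ellipsoids. The examples are origin-symmetric, real analytic and positively curved, and they can be chosen isotropic. This gives a negative answer to a problem of Prochno, who asked whether the ball is the only isotropic body whose equilibrium measure equals its normalized affine surface area measure. We also show that the number of pairwise non-similar examples grows faster than any power of $n$.
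\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to show that a classical property of charged ellipsoids does not characterize them in high dimension. Let $K\subset\R^n$, $n\ge3$, be a smooth convex body with outer normal $\nu$ and Gauss curvature $\kappa>0$, and let $u$ be its equilibrium potential. If $K$ is an ellipsoid centred at the origin, the charge density $|\nabla u|$ is proportional to $x\cdot\nu$, while $\kappa$ is proportional to $(x\cdot\nu)^{n+1}$. Hence, for some constant $c>0$, the function $u$ solves the overdetermined problem
\begin{equation}\label{f:over}
\begin{cases}
\Delta u=0 & \text{in }\R^n\setminus K,\\
u=1 & \text{on }\partial K,\\
|\nabla u|^{n+1}=c\,\kappa & \text{on }\partial K,\\
u(x)\to0 & \text{as }|x|\to\infty .
\end{cases}
\end{equation}
The converse question is of interest both in potential theory and in convex geometry.

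In potential theory, the third line of \eqref{f:over} with $n=3$ is the rule that charge accumulates like the fourth root of the curvature, see \cite{Kel,Liu,McA}. Related boundary conditions are known to be rigid. A constant density forces a ball \cite{Rei}, and a density proportional to $x\cdot\nu$ forces an ellipsoid, by the converse of Newton's theorem (see \cite[Lemma 2.1]{Pro}). For exterior problems whose Neumann datum involves the mean curvature, we refer to \cite{Mor} for bifurcation results and to \cite{Nie} for rigidity results.

In convex geometry, \eqref{f:over} says that the equilibrium probability measure of $K$ is the normalization of the affine surface area measure $\kappa^{1/(n+1)}d\mathcal H^{n-1}$. The latter is the optimal law for approximating $K$ by random polytopes with vertices on $\partial K$ \cite{SW}. Prochno \cite{Pro} showed that this equality of measures governs the first order matching of melting bodies and floating bodies. He pointed out that the classification of its solutions is open, and asked \cite[Problem 1.1]{Pro}:
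\begin{quote}
\emph{if $K\subset\R^n$ is an isotropic body of class $C^2_+$ for which \eqref{f:over} has a solution, must $K$ be a ball?}
\end{quote}
Here isotropic means that $K$ has unit volume, centroid at the origin and scalar covariance matrix. The results of \cite{Pro} are the closest to ours that we know. They show that the answer is positive in a neighbourhood of the ball, in each fixed dimension, and that among the $\ell_p$ balls the two measures agree only for $p=2$. They also provide bodies converging to the cube for which the discrepancy between the two measures tends to zero, while remaining positive.

We prove in Theorem \ref{t:iso} that the answer is negative in every sufficiently large dimension. In Theorem \ref{t:many} we prove that, if isotropy is not required, the number of similarity classes of non-ellipsoidal solutions grows faster than any power of $n$. The simplest example lives in $\R^n=\R^{n/2}\times\R^{n/2}$, and its radial function satisfies
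\[
\log\rho_K(\theta_1,\theta_2)=\frac{3}{4n}\big(|\theta_1|^2-|\theta_2|^2\big)^2+O(n^{-2}).
\]
We do not compute the threshold dimension, and our method gives no information in low dimensions.

Let us explain where these bodies come from. Write $\rho_K=e^\varphi$. On spherical harmonics of degree $l$, the linearization of $\log(\kappa/|\nabla u|^{n+1})$ at $\varphi=0$ is multiplication by
\[
(l-1)(l+n-1)-(n+1)(l-1)=(l-1)(l-2),
\]
so the terms of order $n$ cancel. The quadratic part contains the sum of the squares of the $n-1$ eigenvalues of $\nabla^2\varphi$, and its terms of order $n$ do not cancel. The two parts can therefore balance when $\varphi$ has size $1/n$. The balance is described by a model equation which has explicit quartic solutions.

To turn these into exact solutions, we need estimates for the exterior Dirichlet problem which are uniform in $n$. We parametrize the level sets of $u$, in the spirit of the partial hodograph transform \cite{KN}, and we work in a weighted $\ell^1$ algebra of power series. Both devices are classical. The uniformity comes from taking as variables of the series the traceless quadratic forms, measured in operator norm.

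\medskip
{\bf Outline of the paper.} Section \ref{sec:alg} introduces the algebra and the model equation. Section \ref{sec:pot} deals with the equilibrium potential. In Section \ref{sec:ex} we prove a general existence theorem for \eqref{f:over}, and in Section \ref{sec:examples} we deduce Theorems \ref{t:iso} and \ref{t:many} from it. Section \ref{sec:final} contains some final comments.

\section{An algebra of quadratic forms and related estimates}\label{sec:alg}

Let $\Sy$ be the space of real traceless symmetric $n\times n$ matrices, on which $O(n)$ acts by conjugation. We write $\|A\|$ for the operator norm and $\langle A,B\rangle=\frac1n\tr(AB)$. Throughout, $N:=n-2$. From now on $\nabla$, $\nabla^2$ and $\Delta$, when applied to functions of $\theta\in\Sph$, are the operators of the sphere.

\begin{definition}\label{d:adm}
Let $M\ge1$. Let $\G$ be a subgroup of $O(n)$, let $V\neq\{0\}$ be a $\G$-invariant subspace of $\Sy$, and let $W$ be its orthogonal complement in $\Sy$. We say that $(\G,V)$ is \emph{$M$-admissible} if
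\begin{itemize}
\item[(i)] $\dim V\le M$, and $\|A\|\le M\langle A,A\rangle^{1/2}$ for every $A\in V$;
\item[(ii)] neither $W$ nor $V\otimes W$ contains a nonzero vector fixed by $\G$.
\end{itemize}
\end{definition}

We fix such a pair until the end of Section \ref{sec:ex}. \emph{The letter $C$ denotes constants depending only on $M$}, and ``$n$ large'' means larger than such a constant. We set
\[
R:=2\cdot10^5M .
\]
For $A=A_V+A_W\in V\oplus W$ put $|A|:=\|A_V\|+\|A_W\|$. By (i) we have $\|A_V\|\le M\langle A,A\rangle^{1/2}\le M\|A\|$, and hence
\begin{equation}\label{f:equiv}
\|A\|\le|A|\le(1+2M)\|A\| .
\end{equation}

Let $\bigoplus_{m\ge0}\Pm_m$ be the symmetric algebra of $\Sy$. When $A\in\Sy$ is viewed as an element of $\Pm_1$, we denote it by $t_A$. Thus $\Pm_m$ is spanned by the \emph{monomials} $t_{A_1}\cdots t_{A_m}$. We give $\Pm_0=\R$ its usual norm, and for $m\ge1$ we give $\Pm_m$ the weighted projective norm
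\[
\|f\|:=R^m\inf\Big\{\sum_\alpha|A_{\alpha,1}|\cdots|A_{\alpha,m}|\ :\ f=\sum_\alpha t_{A_{\alpha,1}}\cdots t_{A_{\alpha,m}}\Big\}.
\]
For a formal series $f=\sum_m f_m$, with $f_m\in\Pm_m$, and for $k=0,1,2$, we set
\[
\|f\|_k:=\sum_{m\ge0}(1+2m)^k\|f_m\| .
\]
We denote by $\A_k$ the space of series with $\|f\|_k<\infty$ whose components are all fixed by $\G$. Since $\|fg\|_k\le\|f\|_k\|g\|_k$, each $\A_k$ is a Banach algebra.

The substitution $t_A\mapsto\theta\cdot A\theta$ is an algebra homomorphism into the even functions on $\Sph$, which we call \emph{evaluation}. It is not injective: all our equations will be solved for formal series, and evaluated afterwards. For $z\in\mathbb C^n$ with $|z|\le2$ we have $|z\cdot Az|\le R|A|$. Hence the evaluation of $f\in\A_0$ is the restriction of a holomorphic function on $\{|z|<2\}$ bounded by $\|f\|_0$. It is therefore real analytic and $\G$-invariant, and Cauchy's estimates give
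\begin{equation}\label{f:cauchy}
\sup_{\Sph}\big(|f|+|\nabla f|+\|\nabla^2f\|\big)\le C\|f\|_0 .
\end{equation}

For an arbitrary real matrix $B$, let $B^\circ$ be its traceless symmetric part, and let $\tau(B):=t_{B^\circ}+\frac1n\tr B$. This element evaluates to $\theta\cdot B\theta$, and by \eqref{f:equiv}
\begin{equation}\label{f:tau}
\|\tau(B)\|_0\le7MR\,\|B\| .
\end{equation}

Let $f=t_{A_1}\cdots t_{A_m}$ and $g=t_{B_1}\cdots t_{B_k}$. We write $f^i$ and $f^{ij}$ for the monomials obtained by omitting the indicated factors, and we define
\begin{align*}
Df&:=2m\,f, & \Gamma(f,g)&:=4\sum_{i,j}\tau(A_iB_j)f^ig^j-Df\,Dg,\\
\Delta_0f&:=4\sum_{i\ne j}\tau(A_iA_j)f^{ij}, & Q(f,g)&:=\sum_{i,j}\langle A_i,B_j\rangle f^ig^j .
\end{align*}
These expressions are linear in each matrix and symmetric in the factors of each monomial. Thus they define linear or bilinear maps on the symmetric algebra, and these maps commute with the action of $O(n)$. We also set
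\begin{equation}\label{f:lap}
\Delta:=\Delta_0-D(D+N).
\end{equation}

\begin{proposition}\label{p:alg}
The following facts hold.
\begin{itemize}
\item[(a)] For $f\in\Pm_m$ and $g\in\Pm_k$,
\begin{gather*}
\|\Delta_0f\|_0\le\frac{28M}{R}\,m^2\|f\|,\\
\|\Gamma(f,g)\|_0\le Cmk\,\|f\|\|g\|,\qquad \|Q(f,g)\|_0\le mk\,\|f\|\|g\| .
\end{gather*}
Moreover, $\Delta_0f$ has components only in degrees $m-2$ and $m-1$, and $\Gamma(f,g)$ only in degrees $m+k-2$, $m+k-1$ and $m+k$.
\item[(b)] For $f,g\in\A_2$, the series $\Delta f$ and $\Gamma(f,g)$ evaluate to the spherical Laplacian of $f$ and to $\nabla f\cdot\nabla g$.
\item[(c)] For every $j\ge2$ there is a $j$-linear map $T_j:\A_2\times\dots\times\A_2\to\A_0$, of norm at most $nC^j$, such that $T_j(f,\dots,f)$ evaluates to $\tr\big((\nabla^2f)^j\big)$. Moreover,
\begin{equation}\label{f:T2}
\big\|T_2(f,g)-4n\,Q(f,g)-n\,Df\,Dg\big\|_0\le C\|f\|_2\|g\|_2 .
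\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
By the definition of the norms, it suffices to argue on monomials, with $\|f\|$ replaced by the weight $w(f):=R^m|A_1|\cdots|A_m|$. Statement (a) follows from \eqref{f:tau}, since each omitted factor saves a factor $R$.

The polynomial $\tilde f(x)=\prod_i x\cdot A_ix$ is homogeneous of degree $2m$. As the $A_i$ are traceless, its Euclidean Laplacian agrees on $\Sph$ with the evaluation of $\Delta_0f$. Statement (b) follows by separating radial and tangential derivatives.

To prove (c), let $P=\theta\otimes\theta$. The spherical Hessian of a monomial, extended by zero on $\R\theta$, is
\begin{equation}\label{f:hess}
\nabla^2f=(I-P)\Big(2\sum_if^iA_i+4\sum_{i\ne k}f^{ik}A_iPA_k-2m\,f\,I\Big)(I-P).
\end{equation}
We expand this expression, treating $P$ as a letter. Each term is the product of a number, a monomial, and a word in $P$ and the $A_i$ containing at most three letters $P$. Define the weight of a term as the product of the modulus of the number, the weight of the monomial, and the norms of the $A_i$ in the word. The total weight is at most $4(1+2m)^2w(f)$.

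Given $j$ monomials, we multiply their expansions and replace each resulting word by an element of the algebra, as follows.
\begin{itemize}
\item[--] A word without $P$ is replaced by its trace. Its modulus is at most $n$ times the product of the norms of the letters.
\item[--] A word with $r$ letters $P$, where $1\le r\le3j$, is a cyclic permutation of $B_1PB_2P\cdots B_rP$, each $B_a$ being a possibly empty product of the other letters. Its trace is $\prod_a\theta\cdot B_a\theta$, and we replace it by $\prod_a\tau(B_a)$. By \eqref{f:tau}, this has norm at most $(7MR)^{3j}\prod_a\|B_a\|$.
\end{itemize}
The outcome is linear in each matrix, symmetric in the factors of each monomial, and $O(n)$-equivariant. It therefore defines a map $T_j$ with the required evaluation and norm. For $j=2$, the words containing $P$ give a bilinear map of norm at most $C$. The remaining ones give
\[
\tr\Big[\Big(2\sum_if^iA_i-Df\,I\Big)\Big(2\sum_kg^kB_k-Dg\,I\Big)\Big]=4n\,Q(f,g)+n\,Df\,Dg,
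\]
where the $B_k$ are now the factors of $g$. This proves \eqref{f:T2}.
\end{proof}

We now turn to the model equation. Given an orthonormal basis $E_1,\dots,E_d$ of $V$, we set
\begin{equation}\label{f:psi}
\psi:=\frac34\sum_{i=1}^dt_{E_i}^2 .
\end{equation}
This element does not depend on the basis, so it is fixed by $\G$. By Definition \ref{d:adm}(i), $\|\psi\|_2\le C$.

\begin{proposition}\label{p:model}
We have
\begin{equation}\label{f:model}
(D-1)(D-2)\psi=2Q(\psi,\psi).
\end{equation}
The linearized operator $L:=(D-1)(D-2)-4Q(\psi,\cdot)$ is an isomorphism from $\A_2$ onto $\A_0$, and $\|L^{-1}\|\le25$.
\end{proposition}

\begin{proof}
Let $\Pm_{m,j}$ be spanned by the monomials with $j$ factors in $V$ and $m-j$ factors in $W$. The decomposition $\Pm_m=\bigoplus_{j=0}^m\Pm_{m,j}$ is $\G$-invariant. Expanding each factor as $A_V+A_W$, we see that the norm of an element of $\Pm_m$ is the sum of the norms of its components.

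The map $Q(\psi,\cdot)$ is a derivation which sends $t_A$ to $\frac32t_{A_V}$. Hence it acts on $\Pm_{m,j}$ as multiplication by $\frac32j$. Since $\psi\in\Pm_{2,2}$, both sides of \eqref{f:model} equal $6\psi$. Moreover, $L$ acts on $\Pm_{m,j}$ as multiplication by
\[
\lambda_{m,j}=(2m-1)(2m-2)-6j .
\]
For $m\ge3$ we have $\lambda_{m,j}\ge4m^2-12m+2\ge(1+2m)^2/25$. For $m\le2$ we have $|\lambda_{m,j}|\ge2$, except on $\Pm_{1,0}\simeq W$ and $\Pm_{2,1}\simeq V\otimes W$. By Definition \ref{d:adm}(ii), the elements of $\A_0$ have no component in these two spaces.
\end{proof}

\section{The equilibrium potential of nearly spherical bodies}\label{sec:pot}

Let $K$ have radial function $e^\varphi$. We look for its equilibrium potential in the form
\begin{equation}\label{f:level}
u\big(e^{s+\eta(s,\theta)}\theta\big)=e^{-Ns}\quad(s\ge0),\qquad\eta(0,\cdot)=\varphi .
\end{equation}
Suppose that $\eta$ is bounded and of class $C^2$, with $|\eta_s|\le\frac12$. Then $(s,\theta)\mapsto e^{s+\eta}\theta$ is a diffeomorphism of $[0,\infty)\times\Sph$ onto $\R^n\setminus{\rm int}\,K$. Thus \eqref{f:level} defines a function $u$ which equals $1$ on $\partial K$ and vanishes at infinity. Put
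\begin{equation}\label{f:XZ}
p:=1+\eta_s,\qquad X:=\frac{1+\Gamma(\eta,\eta)}{p}-1,\qquad
Z:=\frac{1+\Gamma(\eta,\eta)}{p^2}\,\eta_{ss}-\frac{2\,\Gamma(\eta,\eta_s)}{p},
\end{equation}
where, for functions, $\Gamma(f,g)$ stands for $\nabla f\cdot\nabla g$.

In the variables $y=\log|x|$ and $\theta$, Laplace's equation reads $(\partial_y^2+N\partial_y+\Delta)u=0$. Regard $s$ as a function of $(y,\theta)$ through $y=s+\eta(s,\theta)$. Implicit differentiation gives
\[
s_y=\frac1p,\qquad\nabla s=-\frac{\nabla\eta}{p},\qquad(\partial_y^2+N\partial_y+\Delta)s=\frac{N-\Delta\eta-Z}{p}.
\]
Since $s_y^2+|\nabla s|^2=(1+X)/p$, the function $u=e^{-Ns}$ is harmonic if and only if
\begin{equation}\label{f:hodo}
Z+\Delta\eta+NX=0 .
\end{equation}
The same formulas give, on $\partial K$,
\begin{equation}\label{f:flux}
|\nabla u|=N\,e^{-\varphi}\,\frac{1+X|_{s=0}}{\sqrt{1+|\nabla\varphi|^2}} .
\end{equation}

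We solve \eqref{f:hodo} for paths of formal series. Let $f=\sum_mf_m$, where $f_m:[0,\infty)\to\Pm_m$ is continuous and has $\G$-fixed values. We set
\[
|f_m|_*:=\sup_{s\ge0}e^s\|f_m(s)\|,\qquad[f]_k:=\sum_{m\ge0}(1+2m)^k|f_m|_* ,
\]
so that $[fg]_k\le[f]_k[g]_k$. Let $Y$ be the space of such paths with components of class $C^2$ and
\[
\|\eta\|_Y:=\sum_{m\ge1}(1+2m)^2|\eta_m|_*+[\eta_s]_1+[\eta_{ss}]_0<\infty .
\]
This seminorm is a complete norm on $Y_0:=\{\xi\in Y:\xi(0)=0\}$. For $\varphi\in\A_2$, the path $e^{-sD}\varphi=\sum_me^{-2ms}\varphi_m$ satisfies $\|e^{-sD}\varphi\|_Y\le3\|\varphi\|_2$.

\begin{proposition}\label{p:pot}
There is $\delta\in(0,\frac12]$, depending only on $M$, with the following property. For every $\varphi\in\A_2$ with $\|\varphi\|_2\le\delta/4$, equation \eqref{f:hodo} has a solution
\[
\eta=e^{-sD}\varphi+\xi(\varphi),\qquad\xi(\varphi)\in Y_0,\qquad\|\eta\|_Y\le\delta .
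\]
Moreover $\xi(0)=0$, and
\begin{equation}\label{f:lip}
\|\xi(\varphi)-\xi(\varphi')\|_Y\le\tfrac1{100}\|\varphi-\varphi'\|_2 .
\end{equation}
For $n$ large, and $\psi$ as in \eqref{f:psi},
\begin{equation}\label{f:res}
\|\xi(\psi/n)\|_Y\le Cn^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
F_1(\eta):=\frac{\Gamma(\eta,\eta)+\eta_s^2}{p},\qquad F_2(\eta):=Z-\eta_{ss}.
\]
Then $X=-\eta_s+F_1$. By \eqref{f:lap}, equation \eqref{f:hodo} is equivalent to
\begin{equation}\label{f:fact}
(D+N-\partial_s)(\partial_s+D)\eta=NF_1(\eta)+F_2(\eta)+\Delta_0\eta .
\end{equation}
The large factor $N$ multiplies only $F_1$, which contains no second derivatives. This allows us to absorb it.

\medskip
{\it -- The linear problem.} We claim that the equation
\[
(D+N-\partial_s)(\partial_s+D)\xi=Nf+g
\]
has a solution $\xi=\mathcal K(Nf+g)\in Y_0$, with $\mathcal K$ linear and
\begin{equation}\label{f:lin}
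\|\xi\|_Y\le11\big([f]_1+[f_s]_0+[g]_0\big).
\end{equation}
We argue in a fixed degree $m$, which we omit from the notation, and we put $l=2m$. Define
\[
\zeta(s):=\int_0^\infty e^{-(l+N)\sigma}(Nf+g)(s+\sigma)\,d\sigma,\qquad
\xi(s):=\int_0^se^{-l(s-\sigma)}\zeta(\sigma)\,d\sigma .
\]
Then $(l+N-\partial_s)\zeta=Nf+g$ and $\xi_s+l\xi=\zeta$. To estimate $\zeta_s$, we differentiate the term containing $f$ under the integral sign, and we use the differential equation for the term containing $g$. We obtain
\[
(1+l)|\zeta|_*\le(1+l)|f|_*+|g|_*,\qquad|\zeta_s|_*\le|f_s|_*+2|g|_* .
\]
If $m\ge1$, then $|\xi|_*\le|\zeta|_*/(l-1)$, and so $(1+l)|\xi|_*\le3|\zeta|_*$. For every $m\ge0$ it follows that $|\xi_s|_*\le3|\zeta|_*$ and $|\xi_{ss}|_*\le|\zeta_s|_*+3l|\zeta|_*$. Summing over $m$ gives \eqref{f:lin}.

\medskip
{\it -- The nonlinear problem.} By Proposition \ref{p:alg}(a),
\[
[\Delta_0\eta]_0\le\frac{14M}{R}\|\eta\|_Y,\qquad
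[\Gamma(\eta,\eta')]_1+[\Gamma(\eta,\eta'_s)]_0\le C\|\eta\|_Y\|\eta'\|_Y .
\]
For $\|\eta\|_Y\le\delta\le\frac12$, we expand $1/p$ as a geometric series in $\eta_s$, and we note that
\[
\partial_sF_1=p^{-1}\big(2\Gamma(\eta,\eta_s)+2\eta_s\eta_{ss}-F_1\eta_{ss}\big).
\]
Each of $F_1$, $\partial_sF_1$ and $F_2$ is then a convergent power series in $\eta$ which starts with quadratic terms. In the norms $[F_1]_1$, $[\partial_sF_1]_0$ and $[F_2]_0$, they are Lipschitz on $\{\|\eta\|_Y\le\delta\}$ with constant $C\delta$. Hence
\[
\mathcal T(\eta):=\mathcal K\big(NF_1(\eta)+F_2(\eta)+\Delta_0\eta\big)
\]
vanishes at $0$ and has Lipschitz constant at most $154M/R+C\delta$ on this set. By the choice of $R$, we can fix $\delta$ so that this constant is at most $1/400$.

If $\|\varphi\|_2\le\delta/4$, the map $\xi\mapsto\mathcal T(e^{-sD}\varphi+\xi)$ is a contraction of the closed ball of radius $\delta/4$ in $Y_0$. Its fixed point $\xi(\varphi)$ yields a solution of \eqref{f:fact}, because $(\partial_s+D)e^{-sD}\varphi=0$. The Lipschitz constant of $\varphi\mapsto\xi(\varphi)$ is at most $3/399$, which gives \eqref{f:lip}.

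\medskip
{\it -- Proof of \eqref{f:res}.} For $\varphi=\psi/n$ we have $\eta^0:=e^{-sD}\varphi=e^{-4s}\psi/n$, and $\|\xi(\varphi)\|_Y\le2\|\mathcal T(\eta^0)\|_Y$. The terms $F_1$ and $F_2$ contribute at most $Cn^{-2}$ to $\|\mathcal T(\eta^0)\|_Y$. We write the remaining term as $\Delta_0\eta^0=Nf$, with $f=e^{-4s}\Delta_0\psi/(nN)$. This path has degree at most one, so $[f]_1+[f_s]_0\le Cn^{-2}$. We conclude by \eqref{f:lin}.
\end{proof}

The solution $\eta$ is a bounded path of class $C^2$ in $\A_0$, with $\|\eta_s\|_0\le\frac12$. By \eqref{f:cauchy} and Proposition \ref{p:alg}(b), its evaluation satisfies the assumptions made after \eqref{f:level} and solves \eqref{f:hodo} pointwise. By the maximum principle, \eqref{f:level} is then the equilibrium potential of $K$.

\section{An existence result for the overdetermined problem}\label{sec:ex}

\begin{theorem}\label{t:exist}
For every $M\ge1$ there are constants $n_M$ and $C$ such that the following holds. Let $n\ge n_M$, let $(\G,V)$ be $M$-admissible, and let $E_1,\dots,E_d$ be an orthonormal basis of $V$. Then problem \eqref{f:over} has a solution on an origin-symmetric, $\G$-invariant convex body $K$ with real analytic boundary. The principal curvatures of $\partial K$ differ from $1$ by at most $C/n<1$, and
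\begin{equation}\label{f:asym}
\Big|\,n\log\rho_K(\theta)-\frac34\sum_{i=1}^d(\theta\cdot E_i\theta)^2\Big|\le\frac Cn\qquad\forall\,\theta\in\Sph .
\end{equation}
\end{theorem}

The proof rests on three facts:
\begin{itemize}
\item[(i)] the estimates of Proposition \ref{p:alg}(c), for the Gauss curvature;
\item[(ii)] equation \eqref{f:hodo} at $s=0$, which makes the cancellation of the linear terms of order $n$ exact;
\item[(iii)] the invertibility of $L$, from Proposition \ref{p:model}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $n$ be large, and let
\[
\mathcal B:=\big\{\varphi\in\A_2:\ \|\varphi\|_2\le(\|\psi\|_2+1)/n\big\}.
\]
For $\varphi\in\mathcal B$, let $\eta$ be given by Proposition \ref{p:pot}. In this proof $X,Z\in\A_0$ denote the values at $s=0$ of the expressions \eqref{f:XZ}.

\medskip
{\it -- Reduction to an equation in the algebra.} Let $\sigma$ be the round metric. The radial graph of $e^\varphi$ has first and second fundamental forms
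\[
e^{2\varphi}(\sigma+d\varphi\otimes d\varphi)\qquad\text{and}\qquad
\frac{e^\varphi\,(\sigma+d\varphi\otimes d\varphi-\nabla^2\varphi)}{\sqrt{1+|\nabla\varphi|^2}} .
\]
By \eqref{f:cauchy}, its principal curvatures differ from $1$ by at most $C/n$. Hence it bounds a convex body $K$, which is origin-symmetric and $\G$-invariant and has analytic boundary. With $v:=e^{-\varphi}-1\in\A_2$, we have $d\varphi\otimes d\varphi-\nabla^2\varphi=e^\varphi\nabla^2v$, so that
\[
\kappa=e^{-(n-1)\varphi}\,(1+|\nabla\varphi|^2)^{-\frac{n+1}2}\det(I+e^\varphi\nabla^2v).
\]
Together with \eqref{f:flux}, this gives
\[
\log\frac{N^{n+1}\kappa}{|\nabla u|^{n+1}}=2\varphi+\log\det(I+e^\varphi\nabla^2v)-(n+1)\log(1+X).
\]
We expand $\log\det$ in traces of powers, the first of which is $-\Delta\varphi+|\nabla\varphi|^2$. The right-hand side is then the evaluation of
\begin{equation}\label{f:F}
\begin{split}
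\mathcal F(\varphi):={}&2\varphi-\Delta\varphi+\Gamma(\varphi,\varphi)
-\sum_{j\ge2}\frac{(-1)^j}{j}\,e^{j\varphi}\,T_j(v,\dots,v)\\
&-(n+1)\log(1+X).
\end{split}
\end{equation}
All series converge in $\A_0$, since $\|v\|_2+\|X\|_0\le C/n$. It is therefore enough to solve $\mathcal F(\varphi)=0$, and then \eqref{f:over} holds with $c=N^{n+1}$.

\medskip
{\it -- Expansion of $\mathcal F$.} Call a map $\mathcal B\to\A_0$ \emph{negligible} if it vanishes at $0$ and has Lipschitz constant at most $C/n$. Such a map is bounded by $Cn^{-2}$. We write $\approx$ for equality up to a negligible map. Since $\mathcal B$ has radius at most $C/n$, a power series whose $j$-th term has norm at most $C^j$ is negligible if it starts at order two. If it starts at order three, it remains negligible after multiplication by $n$.

Let $S(\varphi):=\partial_s^2\xi(\varphi)|_{s=0}$. Since $Z=\eta_{ss}+F_2(\eta)$ and $\|\eta\|_Y\le C/n$, we have
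\begin{equation}\label{f:Zexp}
Z\approx D^2\varphi+S(\varphi).
\end{equation}
In particular, $Z$ is a Lipschitz function of $\varphi$ with constant $C$. By \eqref{f:hodo} and \eqref{f:lap},
\begin{equation}\label{f:Xexp}
X=D\varphi+\frac{D^2\varphi-\Delta_0\varphi-Z}{N}\approx D\varphi .
\end{equation}
It follows that $(n+1)X^2-n(D\varphi)^2=X^2+n(X-D\varphi)(X+D\varphi)$ is negligible. Using \eqref{f:hodo} again, together with $n+1=N+3$, we obtain
\begin{equation}\label{f:logexp}
\begin{split}
(n+1)\log(1+X)&\approx(N+3)X-\frac{n+1}2X^2\\
&\approx-\Delta\varphi-Z+3D\varphi-\frac n2(D\varphi)^2 .
\end{split}
\end{equation}
By Proposition \ref{p:alg}(c),
\begin{equation}\label{f:detexp}
\sum_{j\ge2}\frac{(-1)^j}{j}\,e^{j\varphi}\,T_j(v,\dots,v)\approx\frac12T_2(\varphi,\varphi)
\approx2n\,Q(\varphi,\varphi)+\frac n2(D\varphi)^2 .
\end{equation}
Also $\Gamma(\varphi,\varphi)\approx0$. When we insert \eqref{f:Zexp}, \eqref{f:logexp} and \eqref{f:detexp} into \eqref{f:F}, the terms $\Delta\varphi$ and $\frac n2(D\varphi)^2$ cancel. We arrive at
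\begin{equation}\label{f:Fexp}
\mathcal F(\varphi)=(D-1)(D-2)\varphi-2n\,Q(\varphi,\varphi)+S(\varphi)+\mathcal E(\varphi),
\end{equation}
with $\mathcal E$ negligible.

\medskip
{\it -- Conclusion.} Put $\varphi=(\psi+\chi)/n$, with $\chi\in\A_2$ and $\|\chi\|_2\le n^{-1/2}$. By \eqref{f:Fexp} and Proposition \ref{p:model}, the equation $\mathcal F(\varphi)=0$ is equivalent to
\[
\chi=L^{-1}\Big[2Q(\chi,\chi)-n\,S\Big(\frac{\psi+\chi}n\Big)-n\,\mathcal E\Big(\frac{\psi+\chi}n\Big)\Big].
\]
By Proposition \ref{p:alg}(a) and \eqref{f:lip}, the right-hand side has Lipschitz constant at most
\[
25\Big(\frac4{\sqrt n}+\frac1{100}+\frac Cn\Big)\le\frac12 .
\]
By \eqref{f:res}, its value at $\chi=0$ has norm at most $C/n$. For $n$ large it is therefore a contraction of the ball $\{\|\chi\|_2\le n^{-1/2}\}$, and its fixed point satisfies $\|\chi\|_2\le C/n$. Evaluating $n\varphi-\psi=\chi$, we obtain \eqref{f:asym}.
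\end{proof}

\section{Isotropic solutions and multiplicity of solutions}\label{sec:examples}

We now choose admissible pairs. Recall that the solvability of \eqref{f:over} is invariant under similarities, up to changing $c$.

\begin{theorem}\label{t:iso}
There is $n_0$ such that, for every $n\ge n_0$, problem \eqref{f:over} has a solution on an isotropic, origin-symmetric convex body $K\subset\R^n$ which has real analytic boundary and positive Gauss curvature, and is not an ellipsoid.
\end{theorem}

\begin{proof}
We first exhibit a $5$-admissible pair whose group acts irreducibly on $\R^n$.

\medskip
{\it -- Even dimensions.} Let $n=2k$. Let $\G$ be generated by $O(k)\times O(k)$ and the exchange of the two factors of $\R^k\times\R^k$. This group acts irreducibly. Let $V$ be spanned by $E={\rm diag}(I_k,-I_k)$, for which $\|E\|=\langle E,E\rangle=1$. The subspace of $\Sy$ fixed by $O(k)\times O(k)$ is exactly $V$. Hence this subgroup fixes no nonzero vector of $W$ or of $V\otimes W$.

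\medskip
{\it -- Odd dimensions.} Let $n=2\ell+1$. We identify $\R^n$ with the space $H_\ell$ of real spherical harmonics of degree $\ell$ on $\mathbb S^2$, and we let $\G$ be the image of $SO(3)$, which acts irreducibly. The Clebsch--Gordan rule for symmetric squares (see \cite[Lecture 11]{FH}) gives
\[
\Sy\simeq H_2\oplus H_4\oplus\dots\oplus H_{2\ell}.
\]
Let $V$ be the five-dimensional summand $H_2$. Then $W$ contains neither $H_0$ nor $H_2$, and Definition \ref{d:adm}(ii) follows from Schur's lemma.

To check (i), let $J_1,J_2,J_3$ be the skew-symmetric generators of the rotations about the coordinate axes, and let $\lambda=\ell(\ell+1)$. Each $-J_i^2$ has eigenvalues $j^2$, $-\ell\le j\le\ell$, and $-\sum_iJ_i^2=\lambda I$. For a traceless symmetric $3\times3$ matrix $a$, let $B(a)=\sum_{i,j}a_{ij}J_iJ_j$. The map $B$ is equivariant and nonzero, so it is an isomorphism onto $V$, and $\langle B(a),B(a)\rangle$ is a constant multiple of $\tr a^2$. For $a={\rm diag}(-1,-1,2)$, the eigenvalues of $B(a)$ are $\lambda-3j^2$, and their mean square is $\lambda(4\lambda-3)/5$. Hence
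\[
\langle B(a),B(a)\rangle=\frac{\lambda(4\lambda-3)}{30}\,\tr a^2 .
\]
Diagonalizing $a$ by a rotation, we see that $\|B(a)\|\le\lambda\|a\|$. Since $\|a\|^2\le\frac23\tr a^2$ and $\lambda\ge2$, we conclude that
\[
\|B(a)\|^2\le\frac{20\lambda}{4\lambda-3}\,\langle B(a),B(a)\rangle\le8\,\langle B(a),B(a)\rangle .
\]

\medskip
{\it -- Conclusion.} In both cases, let $K$ be given by Theorem \ref{t:exist}. It is origin-symmetric. Its covariance matrix is symmetric and commutes with an irreducible group, so it is scalar. Thus a dilate of $K$ is isotropic, and if $K$ were an ellipsoid it would be a ball.

Since $\|E_1\|\ge1$, we have $\max_{\Sph}\psi\ge\frac34$. On the other hand, the spherical mean of $(\theta\cdot E_i\theta)^2$ is $2/(n+2)$, so that $\min_{\Sph}\psi\le15/(2n+4)$. By \eqref{f:asym}, $\rho_K$ is not constant for $n$ large.
\end{proof}

\begin{theorem}\label{t:many}
For every integer $r\ge2$ there is $c_r>0$ such that, for all sufficiently large $n$, problem \eqref{f:over} has a solution on at least $c_r\,n^{r-1}$ pairwise non-similar convex bodies in $\R^n$. They all have real analytic boundary and positive Gauss curvature, and none of them is an ellipsoid.
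\end{theorem}

\begin{proof}
Let $M=2r$. For $n$ large there are at least $c_rn^{r-1}$ unordered partitions $n=k_1+\dots+k_r$ with all $k_i\ge n/M$. For each of them, take $\G=O(k_1)\times\dots\times O(k_r)$, and let $V$ consist of the traceless matrices which are scalar on each block. This is exactly the subspace of $\Sy$ fixed by $\G$. It has dimension $r-1$, and $\|A\|^2\le M\langle A,A\rangle$ on it. Hence $(\G,V)$ is $M$-admissible. Let $K$ be given by Theorem \ref{t:exist}. Writing $\theta=(\theta_1,\dots,\theta_r)$, we have
\[
\psi(\theta)=\frac34\Big(\sum_{i=1}^r\frac n{k_i}\,|\theta_i|^4-1\Big).
\]

Fix $i\ne j$. On the unit sphere of $\R^{k_i}\oplus\R^{k_j}$, both $\psi$ and $\rho_K$ are functions of $a=|\theta_i|^2\in[0,1]$. The values of $\psi$ at $a=0$ and $a=1$ both exceed its value at $a=k_i/(k_i+k_j)$ by at least $3/(4M)$. By \eqref{f:asym}, $\rho_K$ is not monotone in $a$ for $n$ large. For a $\G$-invariant ellipsoid, $\rho^{-2}$ is affine in $a$. Thus $K$ is not an ellipsoid.

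Let $\mathfrak h$ be the Lie algebra of the group of orthogonal symmetries of $K$. It is a $\G$-submodule of $\mathfrak{so}(n)$ containing $\bigoplus_i\mathfrak{so}(k_i)$. The orthogonal complement of this sum consists of the irreducible, pairwise inequivalent $\G$-modules $\R^{k_i}\otimes\R^{k_j}$, $i<j$. If $\mathfrak h$ contained one of them, it would contain $\mathfrak{so}(k_i+k_j)$, and $\rho_K$ would be constant in $a$. Therefore $\mathfrak h=\bigoplus_i\mathfrak{so}(k_i)$, and the $k_i$ are the dimensions of the irreducible summands of $\R^n$ under $\mathfrak h$. So the similarity class of $K$ determines the partition.
\end{proof}

\section{Concluding remarks}\label{sec:final}

\begin{remark}
Theorem \ref{t:iso} is consistent with the local rigidity of the ball in \cite[Theorem 7.1]{Pro}, which is a statement in fixed dimension. Up to a dilation, the radial functions of our bodies are within $C/n$ of $1$ in the norm appearing in \eqref{f:cauchy}. In this norm, therefore, local rigidity cannot hold in a neighbourhood whose radius is independent of $n$.
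\end{remark}

\begin{remark}
For the bodies of Theorem \ref{t:iso}, the equilibrium measure is exactly the normalized affine surface area measure. By \cite[Theorem 4.1 and Corollary 6.3]{Pro}, their melting bodies and floating bodies match to first order, and sampling from the equilibrium measure gives the optimal leading term in random polytope approximation. Hence neither property characterizes the ball among isotropic bodies in high dimension.
\end{remark}

\begin{remark}
The constants in our proof are effective, but we have not tried to optimize them, and the resulting $n_0$ would be very large. We do not know the least dimension in which \eqref{f:over} has a convex solution other than an ellipsoid.
\end{remark}

\end{document}
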